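\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title{On the Flexibility of the Regge Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an $h$-principle for the vacuum Regge equations. On a connected manifold of dimension at least four that is noncompact or has a boundary, every admissible piecewise-flat metric, of any signature, becomes an exact solution after a subdivision of the mesh and an arbitrarily small uniform perturbation. The original edge lengths and angle defects are not changed. It follows that every continuous Riemannian or Lorentzian metric on such a manifold is a uniform limit of exact vacuum solutions. The subdivisions are not shape-regular, but the effect is nonlinear: it does not occur for the linearized equations on such subdivisions, nor does it occur in dimension three.
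\end{abstract}

\section{Introduction}

Regge \cite{Regge} proposed to approximate general relativity by piecewise-flat metrics, with angle defects in the role of curvature and one field equation for each edge of the mesh. The first half of this proposal is now well understood. Cheeger, M\"uller, and Schrader \cite{CMS} showed that the scalar curvature measures of piecewise-flat approximations converge. Distributional Einstein and Riemann tensors have been defined and analyzed for higher-order Regge metrics \cite{GN,GNSW}, and Gawlik and McKee \cite{GM} recovered the distributional Riemann tensor from the Cartan structure equations.

These results start from a metric and describe its curvature. To use Regge metrics in relativity one needs information in the other direction: if a sequence of metrics solves the discrete field equations, does its limit solve Einstein's equations? The published theorems on this question that we are aware of concern linearized problems \cite{Barrett,BW,Christiansen}. Brewin \cite{Brewin} questioned the consistency of the nonlinear equations, and Brewin and Gentle \cite{BG} argued from computations that their solutions should nevertheless converge; see \cite{BOW} for a survey.

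In this paper we determine all the uniform limits on manifolds that are not closed. The results are Theorems \ref{main} and \ref{smooth}. In informal terms, let $M$ be a connected manifold of dimension $n\ge4$ that is noncompact or has a boundary, and let $g$ be \emph{any} piecewise-flat metric on a mesh $K$ of $M$. Then $K$ has a subdivision carrying a piecewise-flat metric $g'$ with
\[
|g'-g|<\eps\quad\text{everywhere},\qquad
\sum_{h\supset e}\Theta_h\,\frac{\partial|h|}{\partial s_e}=0\quad\text{at every interior edge } e.
\]
Here $h$ runs over faces of codimension 2, $\Theta_h$ and $|h|$ are their angle defects and volumes in $g'$, and $s_e$ is the squared length of $e$. The codimension-2 faces of $K$ are not subdivided, and they keep their metrics and their angle defects. As a consequence every spacetime, whatever its Einstein tensor, is a uniform limit of exact vacuum Regge spacetimes. A solution may even be flat in the past and close to an arbitrary metric in the future.

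The proof uses two local modifications of the metric, introduced in Section \ref{localsection}. A \emph{blade} exchanges an error of any size in the equation of one edge for tiny errors on many long edges, together with errors in a distant hyperplane. A \emph{needle} moves a tiny error from a long edge into that hyperplane. The needle is the nonlinear ingredient. It works because a compactly supported perturbation of a flat metric in dimension $n-1\ge3$ can have total scalar curvature of either sign. In Section \ref{constructionsection} we combine the two to carry all errors to the boundary or to infinity. Section \ref{smoothsection} treats continuous metrics and explains why the dimension and the nonlinearity are essential.

The form of the statement, and the strategy of pushing errors out of an open manifold, come from the theory of $h$-principles \cite{Nash,Gromov}. The quadratic effect in a needle is a discrete relative of high-frequency backreaction \cite{Burnett,HL}, although there the effective stress-energy tensor is traceless and here it is arbitrary. The second variation in Lemma \ref{circuit} is known in dimensions three and four \cite{DS,DKS,BD}, and we compute it by the method of Korepanov \cite{Korepanov} used in those works.

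Three limitations should be kept in mind. First, our subdivisions contain very thin simplices, so the results do not exclude convergence theorems under shape-regularity or curvature bounds. They show that some such hypothesis is necessary. Second, on a compact manifold the boundary data are changed, slightly, on one facet. Third, on a closed manifold we solve every equation except those inside a single facet. We do not settle the closed case, and we do not include a cosmological constant.

\subsection{Background: The Regge Equations}

Throughout, $M$ is a connected $n$-manifold and a \emph{mesh} $K$ is a locally finite combinatorial triangulation of $M$. Faces of codimension 1 and 2 are called \emph{facets} and \emph{hinges}. A face is \emph{interior} if it is not contained in $\partial M$. A \emph{piecewise-flat metric} assigns a constant symmetric bilinear form to each simplex, compatibly with restriction to faces, so that the forms on the $n$-simplices are nondegenerate and of one signature. It is determined by the signed squared edge lengths $s_e$.

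\begin{definition}
A piecewise-flat metric is \emph{admissible} if it is nondegenerate on every face and, around each interior hinge with Lorentzian normal planes, the normal wedges contain exactly four null rays.
\end{definition}

Every positive-definite piecewise-flat metric is admissible. In Lorentzian signature the second condition is the usual regularity of the light cones.

Let $h$ be a hinge of an $n$-simplex $T$. Let $x,y$ be the components normal to $h$ of the two remaining vertices, and put $D=\ip{x,x}\ip{y,y}-\ip{x,y}^2$ and $\epsilon=\sgn\ip{x,x}$. The dihedral angle is
\[
\theta_{T,h}=\epsilon\arccos\frac{\epsilon\ip{x,y}}{\sqrt{\ip{x,x}\ip{y,y}}}\quad(D>0),\qquad
\theta_{T,h}=\frac12\log\left|\frac{\ip{x,y}+\sqrt{-D}}{\ip{x,y}-\sqrt{-D}}\right|\quad(D<0).
\]
The second expression is the real part of Sorkin's angle \cite{Sorkin}; the imaginary parts drop out of the defect when there are four null rays. Angles are additive when a wedge is cut along a non-null ray, and a full turn in a flat plane measures $2\pi\epsilon$ or $0$, respectively. The \emph{angle defect} $\Theta_h$ of an interior hinge is the full turn minus $\sum_T\theta_{T,h}$. In both cases
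\begin{equation}\label{dtheta}
d\theta_{T,h}=-\frac{\sgn D}{\sqrt{|D|}}\Big(d\ip{x,y}-\tfrac12\ip{x,y}\,d\log|\ip{x,x}\ip{y,y}|\Big),
\qquad |T|=\frac{|h|\sqrt{|D|}}{n(n-1)}.
\end{equation}
Thus $|h|\,d\theta_{T,h}/|T|$ is the same rational expression in the $s_e$ in every signature, and so the Schl\"afli identity $\sum_{h\subset T}|h|\,d\theta_{T,h}=0$ holds in every signature. The derivative of the Regge action with respect to $s_e$, for an interior edge $e$, is therefore the \emph{residual}
\begin{equation}\label{residual}
E_e=\sum_{h\supset e}\Theta_h\frac{\partial|h|}{\partial s_e}.
\end{equation}
The \emph{vacuum Regge equations} say that $E_e=0$ for all interior edges. For a piecewise-flat Riemannian metric only the angle defect term of the distributional curvature in \cite{GM} survives, and $E_e$ is, up to a constant, the distributional Einstein tensor of \cite{GN} tested against the basis function of $e$.

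\subsection{Meshes and Subdivisions}

We write $V$ for an $n$-dimensional vector space with a nondegenerate symmetric form, and $A*B$ for a join. Distances, openings of cones, and norms of tensors are measured in an auxiliary Riemannian metric, which is Euclidean on $V$. We will need to build meshes around prescribed simplices without subdividing them.

\begin{lemma}[Bing {\cite[Section I.2]{Bing}}; see \cite{AB,AP} for all dimensions]\label{bing}
A finite geometric simplicial complex contained in a simplex $\Delta\subset\R^k$ is a subcomplex of a triangulation of $\Delta$.
\end{lemma}

Suppose a polyhedron is divided into convex cells, and $\Gamma$ is a simplicial complex each simplex of which lies in a cell. Apply Lemma \ref{bing} to the cells in order of increasing dimension, each time including the triangulation already built on the boundary of the cell. This gives a simplicial subdivision that has $\Gamma$ as a subcomplex. We call this \emph{completing} $\Gamma$. In indefinite signature the new faces may be degenerate, which we repair as follows.

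\begin{lemma}\label{generic}
Let $g$ be piecewise flat on $K$. Let $\Gamma$ be a subcomplex with nondegenerate faces that contains $\partial M$ and all but finitely many simplices. Suppose that every point outside $\Gamma$ has a neighborhood that is piecewise-linearly isometric to an open subset of $V$. Then some subdivision of $K$ containing $\Gamma$ carries a metric, arbitrarily close to $g$ and isometric to $g$ by a map fixing $\Gamma$, all of whose faces are nondegenerate.
\end{lemma}

\begin{proof}
After a derived subdivision relative to $\Gamma$, every simplex with all its vertices in $\Gamma$ belongs to $\Gamma$. The star of a vertex $v\notin\Gamma$ is a cone, so it embeds isometrically in $V$. Moving $v$ slightly in this embedding changes the lengths of the edges at $v$ but not the isometry class of the metric. Move these vertices one after another to generic positions. The join of a nondegenerate simplex with a generic point is nondegenerate, so the claim follows by induction.
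\end{proof}

We will also use the following fact. If two forms on $V$ have the same signature and agree on a nondegenerate hyperplane $H$, then there is a unique affine isometry between them that fixes $H$ pointwise and preserves its sides. It depends smoothly on the forms.

\section{Local Modifications of the Metric}\label{localsection}

\subsection{Edge Stars and Circuits}\label{starsection}

An \emph{edge star} is a triangulated $n$-ball $S\subset V$ that is the star of an interior edge, its \emph{axis}. To \emph{insert} $S$ with parameter $t$ is to add $t$ to the squared length of the axis. We always require that all faces of $S$ stay nondegenerate as the parameter runs from $0$ to $t$. The metric on $\partial S$ does not change. The resulting metric on $V$ is flat away from the hinges of $S$, the number of null rays around each hinge is unchanged, and the defects and residuals are
\[
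\Theta^S_h=\sum_{h\subset T\subset S}\big(\theta_{T,h}(0)-\theta_{T,h}(t)\big),\qquad
E^S_e=\sum_{e\subset h\subset S}\Theta_h^S\frac{\partial|h|}{\partial s_e}.
\]

To compute with these we use \emph{circuits}. A circuit is a set of $d+2$ points $p_i$ in general position in a $d$-dimensional space with a nondegenerate form $g$. It has an affine dependence
\[
\sum\lambda_i=0,\qquad\sum\lambda_ip_i=0,\qquad\lambda_i\neq0,
\]
unique up to scale. The simplex $T_i$ omitting $p_i$ has volume $W|\lambda_i|$ for some $W>0$. The simplices with $\lambda_i>0$ triangulate the convex hull, and so do those with $\lambda_i<0$. Put
\[
Q=\sum\lambda_i\,p_i\otimes p_i,\qquad\kappa(\dot s)=\sum_{i<j}\lambda_i\lambda_j\dot s_{ij}.
\]
The tensor $Q$ does not depend on the origin. It is nondegenerate, because for the form $\sum\lambda_iu_i^2$ on $\R^{d+2}$ the constants are null and their orthogonal complement consists of the affine functions. Note also that
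\begin{equation}\label{kappa}
\dot s_{ij}=(u_i-u_j)^2\quad\Longrightarrow\quad\kappa(\dot s)=-(\lambda\cdot u)^2.
\end{equation}
For a set $h$ of $d-1$ of the points, define $\Psi_h=-\sum_{T_i\supset h}\sgn(\lambda_i)\,\theta_{T_i,h}$, as a function of independent squared lengths $s_{ij}$. Let $e_k$ denote the $k$th elementary symmetric function of the eigenvalues.

\begin{lemma}\label{circuit}
If $d\ge3$ and all faces of the $T_i$ are nondegenerate, then for any two variations of the squared lengths
\[
\sum_hd\Psi_h(\dot s)\,d|h|(\dot s')=q\,\kappa(\dot s)\,\kappa(\dot s'),\qquad
q=-\frac{\sgn(\det g)\;e_{d-3}(gQ)}{4\,d!\,(d-2)!\;W\prod_i\lambda_i}.
\]
\end{lemma}

\begin{proof}
The variations obtained by moving the points form a hyperplane, namely $\ker\kappa$. The function $\Psi_h$ is constant under such motions, so $d\Psi_h$ is a multiple of $\kappa$. Let $h$ omit $p_i,p_j,p_k$, and vary only $s_{ij}$. Then only the angle in $T_k$ changes, with $d\ip{x,y}=-\frac12ds_{ij}$, and \eqref{dtheta} gives
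\[
d\Psi_h=-\frac{\sgn(D)\,|h|}{2d(d-1)\,W\lambda_i\lambda_j\lambda_k}\,\kappa.
\]
Let $G_h=\pm((d-2)!\,|h|)^2$ be the Gram determinant of $h$, and let $\lambda_h=\prod_{p_l\in h}\lambda_l$. Since $\sgn D=\sgn(\det g)\sgn G_h$, it remains to prove
\begin{equation}\label{gram}
\sum_h\lambda_h\,dG_h=e_{d-3}(gQ)\,\kappa.
\end{equation}
It suffices to test this on the variations \eqref{kappa}, which span. They arise by lifting $p_i$ to height $\sqrt\tau\,u_i$ in an extra spacelike direction. In orthonormal coordinates, $G_h=\sum_I\epsilon_I\det[1,p^I]_h^2$, where $I$ runs over sets of $d-2$ coordinates and $\epsilon_I$ is the product of their signs. By the Cauchy--Binet formula,
\[
\sum_h\lambda_h\det[1,p^I]_h^2=\det\sum_i\lambda_i\,(1,p_i^I)\otimes(1,p_i^I).
\]
The first row of the matrix on the right vanishes, except for an entry $\sqrt\tau\,\lambda\cdot u$ when $I$ contains the extra coordinate. In that case the determinant is $-\tau(\lambda\cdot u)^2$ times the principal minor of $Q$ on the other $d-3$ coordinates of $I$. Summing over $I$ proves \eqref{gram}.
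\end{proof}

\subsection{The Needle}

We begin with the cross-section of a needle. Let $H$ be a space of dimension $d\ge3$ with a nondegenerate form $g$. Let $X\subset H$ be a triangulated ball that is the star of an interior vertex $y$, let $\psi$ be the hat function of $y$, and put $g_k=g+k\,d\psi^2$. For the faces $f$ of codimension 2 in $X$, including those on $\partial X$, define $\Theta_f(k)=\sum_T(\theta_{T,f}(g)-\theta_{T,f}(g_k))$. Let $E_{vw}(k)$ be the corresponding sums \eqref{residual}, and set
\[
A(k)=\sum_f\Theta_f(k)\,|f|_{g_k},\qquad L_k(u)=\sum_{[v,w]}E_{vw}(k)\,(u_v-u_w)^2,
\]
where $u$ is a function on the vertices.

\begin{lemma}\label{section}
Given a nonempty open cone $\mathcal C\subset H$ and a sign, there is such a ball $X\subset\mathcal C\cup\{0\}$, with nondegenerate faces and with $0$ as a boundary vertex, such that for all small $k\ne0$ the number $A(k)$ has the given sign and the quadratic form $L_k$ is nondegenerate modulo constants.
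\end{lemma}

\begin{proof}
We use two types of $X$. In type I, $X$ is a simplex $\Delta$ coned from an interior point $y$. Its vertices form a circuit $\lambda^0$. In type II we add a point $b$ such that $[y,b]$ crosses the interior of a facet $F$ of $\Delta$, and $X$ is $\Delta\cup(b*F)$ coned from $y$. There is then a second circuit $\lambda^1$, on $y$, $b$, and the vertices of $F$. Normalize both by $\lambda_y^c=-1$, and let $q_c$ be as in Lemma \ref{circuit}.

\emph{Expansion in $k$.} The simplices $\Delta$ and $b*F$ keep their edge lengths, and in type II the simplex $y*F$ enters the two circuits with opposite signs. Hence $\Theta_f(k)=\sum_c(\Psi^c_f(k)-\Psi^c_f(0))$. By Lemma \ref{circuit} and \eqref{kappa},
\[
L_k(u)=k\sum_cq_c\,(\lambda^c\cdot u)^2+O(k^2).
\]
The Schl\"afli identity gives $A'(k)=L_k(\psi)$, so $A(k)=\frac12k^2\sum_cq_c+O(k^3)$.

If $\ell$ is a linear function, then $L_k(\ell)$ is the derivative of $A(k)$ with respect to $g$ in the direction $d\ell^2$. Indeed, the derivatives of the angles of $g_k$ drop out by the Schl\"afli identity. So do those of the angles of $g$, because their sums are constant at interior faces, while $|f|_{g_k}=|f|_g$ at boundary faces. Thus
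\[
L_k(\ell)=\tfrac12k^2\,\mathcal M(\ell)+O(k^3),\qquad\mathcal M(\ell):=\partial_g\Big(\sum_cq_c\Big)(d\ell^2).
\]
The $\lambda^c$ are a basis of the annihilator of the affine functions, and the entries of $L_k$ that couple linear functions to the others are $O(k^2)$. Taking a Schur complement, we see that the lemma follows if
\begin{equation}\label{conditions}
\text{each }q_c\ne0,\qquad\sum_cq_c\text{ has the given sign},\qquad\mathcal M\text{ is nondegenerate}.
\end{equation}

\emph{Choice of shape.} Take orthonormal coordinates with the positive $x_1$-axis in $\mathcal C$. A prime will denote the leading $(d-3)\times(d-3)$ block of a matrix, with determinant 1 if $d=3$. Put
\[
\beta_c=-\frac{\det Q_c'}{W_c\prod_i\lambda_i^c}.
\]
With $y$ as origin we see that $Q_0$ is positive definite, so $\beta_0>0$. For type II, start with a segment $[y,b]$ through a relative interior point of a facet $F_1$ of $F$. Position the figure so that this segment is parallel to the $x_d$-axis and $F_1$ has a full-dimensional projection to the first $d-3$ coordinates. Then translate the segment slightly so that it crosses the interior of $F$. As the translation tends to zero, one positive coefficient $\lambda^1_i$ tends to zero, the other coefficients and $W_1$ have nonzero limits, and $Q_1'$ has a positive-definite limit. Hence $\beta_1\to-\infty$, while $\beta_0$ stays bounded. So $\sum\beta_c$ is positive in type I and can be made negative in type II. Perturb the vertices to have distinct first coordinates, and put the one with the least first coordinate at $0$.

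Now multiply $x_1$ by $R^2$ and $x_2,\dots,x_{d-3}$ by $R$. For large $R$ we have $X\subset\mathcal C\cup\{0\}$. Up to a common positive factor, $q_c$ converges as a smooth function of $g$ to $\beta_c\,\chi(g)$, where
\[
\chi(g)=\frac{\sgn(\det g)\det g'}{\sqrt{|\det g|}}.
\]
The logarithmic derivative of $\chi$ in the direction $d\ell^2$ is a diagonal quadratic form in $\ell$ with entries $\pm\frac12$. So for large $R$ one of the two types satisfies \eqref{conditions}. These conditions are open, and a last perturbation makes all faces nondegenerate.
\end{proof}

A needle is a long thin cone over $X$. We push the vertex $y$ a little way along the cone, which gives the base the metric $g_k$, and then restore the distance from $y$ to the apex. This nearly solves the equations of the long edges, and the implicit function theorem does the rest.

\begin{lemma}\label{needle}
Let $n\ge4$. Let $H$ be a nondegenerate linear hyperplane in $(V,g)$, let $a_0\neq0$ be normal to $H$, let $\mathcal C\subset H$ be a nonempty open cone, and let $\eps>0$. There are $\eps'>0$ and $C<\infty$ with the following property. For every form $G$, point $a$, and number $c\ne0$ with $|G-g|,|a-a_0|,|c|<\eps'$, there are
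\begin{enumerate}
\item a triangulated $(n-1)$-simplex $Z\subset\mathcal C\cup\{0\}$ of diameter at most $C|c|^{1/(n-3)}$, with unsubdivided boundary and with $0$ as a vertex, and a vertex $y$ of $Z$ whose star $X$ meets $\partial Z$ exactly in $0$,
\item a simplexwise linear map $\varphi:a*Z\to V$, equal to the identity on $a*\partial Z$, with $|d\varphi-I|<\eps$, and
\item a parameter $t$ for the edge star $S=\varphi(a*X)\subset(V,G)$, whose axis is $\varphi([a,y])$,
\end{enumerate}
such that $E^S_{[a,0]}=c$ and $E^S_e=0$ for every other edge $e$ at $a$. The metric on $a*Z$ obtained by inserting $S$ and pulling back by $\varphi$ is within $\eps$ of $g$.
\end{lemma}

We call $a*Z$, with this metric, a \emph{needle}. Its \emph{base} is $Z$ and its \emph{core} is $a*X$.

\begin{proof}
Apply Lemma \ref{section} to the interior of a closed simplicial subcone of $\mathcal C\cup\{0\}$, and complete $X$ to a triangulated simplex $Z$ as in (1). The base of the needle will be $\rho Z$ for a small $\rho>0$. Define $\varphi(a)=a$ and
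\[
\varphi(\rho v)=\rho\,(v+z_va),
\]
where $z_y=\delta$ is a small fixed nonzero number, and $z_v=0$ for $v=0$ and for $v\notin X$. The remaining $z_v$ and $t$ are unknown. With $\sigma=G(a,a)$, write the squared lengths in $S$ after insertion as
\[
s_{av}=\sigma+2\rho u_v,\qquad s_{vw}=\rho^2\gamma_{vw}.
\]
Then $u_0=0$, we have $u_v=-G(a,v)-\sigma z_v+O(\rho)$ for $v\ne y$, and $u_y$ is controlled freely by $t$. So we may take $(u_v)_{v\neq0}$ as the unknowns. The piecewise-flat metric $\gamma$ on $X$ is a smooth function of $(u,G,a,\rho)$, including at $\rho=0$.

For a face $f=[v_0,\dots,v_r]$ of $X$, consider the basis $v_1-v_0,\dots,v_r-v_0,\rho v_0-a$ of $a*\rho f$. Its Gram matrix after insertion is polynomial in $(\rho,u,\gamma,\sigma)$, and at $\rho=0$ it equals
\begin{equation}\label{block}
\begin{bmatrix}\gamma&du\\du&\sigma\end{bmatrix}.
\end{equation}
Let $a*f$ be a hinge. Its dihedral angles therefore extend smoothly to $\rho=0$, where they are the angles at $f$ of the metric $\hat\gamma=\gamma-du^2/\sigma$. The same applies to the angles before insertion, with $\hat\gamma$ replaced by the constant form that $G$ induces on $V/\R a\cong H$. Moreover $|a*f|=\rho^{n-3}w_f$, where $w_f$ is a smooth function of $(\rho,u,\gamma,\sigma)$ with
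\[
w_f\big|_{\rho=0}=\frac{\sqrt{|\sigma|}}{n-2}\,|f|_{\hat\gamma}.
\]
By the chain rule, for $v\ne0$,
\[
2\rho\,E^S_{[a,v]}=\rho^{n-3}\Phi_v,\qquad\sum_{w\in X}E^S_{[a,w]}=\rho^{n-3}\Phi,
\]
where $\Phi_v=\sum_f\Theta^S_{a*f}\,\partial w_f/\partial u_v$ and $\Phi=\sum_f\Theta^S_{a*f}\,\partial w_f/\partial\sigma$ are smooth up to $\rho=0$.

At $(G,a,\rho)=(g,a_0,0)$ we have
\[
\Phi_v=-\frac{2\sqrt{|\sigma|}}{(n-2)\sigma}\sum_wE_{vw}(\hat\gamma)\,(u_v-u_w),
\]
where $E_{vw}(\hat\gamma)$ is defined like $E_{vw}(k)$ with $\hat\gamma$ in place of $g_k$. This vanishes at $u=0$, where $\hat\gamma=g_k$ with $k=\sigma\delta^2$. Its derivative in $u$ there is a nonzero multiple of the matrix of $L_k$ on functions with $u_0=0$, which is invertible. The implicit function theorem gives a smooth solution $u(G,a,\rho)$ of the equations $\Phi_v=0$. For this solution
\[
E^S_{[a,0]}=\rho^{n-3}\left(\frac{\sgn(\sigma)\,A(k)}{2(n-2)\sqrt{|\sigma|}}+o(1)\right)
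\qquad\text{as }(G,a,\rho)\to(g,a_0,0).
\]
Choose the sign in Lemma \ref{section} so that this has the sign of $c$. The intermediate value theorem then gives $\rho\le C|c|^{1/(n-3)}$ with $E^S_{[a,0]}=c$.

Finally, $d\varphi-I$ is $O(\delta)+o(1)$. By \eqref{block} the same bound holds for the difference between $g$ and the metric on the needle, for all parameters between $0$ and $t$. Choosing $\delta$ small at the outset gives the remaining claims and the nondegeneracy of the faces.
\end{proof}

\subsection{The Blade}

A needle of width $\rho$ removes a residual of size $\rho^{n-3}$. The next lemma spreads an arbitrary residual over edges that each carry $O(\eta^{n-2})$ and have free space of width comparable to $\eta$. The extra power of $\eta$ is what allows the construction to be repeated. A \emph{sector} is a circular cone in a hyperplane, truncated at some radius.

\begin{lemma}\label{blade}
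For $n\ge4$ there is $\alpha=\alpha(n)>0$ with the following property. Let $H$ be a nondegenerate affine hyperplane in $(V,G)$, and let $B\subset H$ be nonempty, open, and convex. Let $a,b$ lie strictly on one side of $H$ with $b-a$ non-null, and let $c\in\R$. For all small $\eta>0$ one can insert finitely many convex edge stars $S$, called \emph{blades}, each with vertices $a$, $b$, and $n$ points of $B$, so that:
\begin{enumerate}
\item Distinct blades meet only in $[a,b]$, and the metric changes by $O(\eta^2)$.
\item $\sum_SE^S_{[a,b]}=c$, and $E_e^S=O(\eta^{n-2})$ for every \emph{long edge} $e=[p,y]$ with $p\in\{a,b\}$, $y\in B$.
\item Each long edge $[p,y]$ has a sector $\Sigma\subset B$ with tip $y$, opening $\alpha$, and radius $\alpha\eta$. The cone $p*\Sigma$ either meets its blade only in $[p,y]$, or lies in one $n$-simplex of the blade and meets the hinges only in $[p,y]$. It meets the other cones and the other blades at most in $p$ and $y$.
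\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The model.} For generic $x\in B$, the plane $\Pi$ through $a,b,x$, the line $\ell=\Pi\cap H$, and the vectors $x-a$ and $x-b$ are nondegenerate. Let $N$ be the Euclidean orthogonal complement of $\ell$ in $H$, and write points of $V$ as $(p,\nu)\in\Pi\times N$. Let $\omega$ be the affine function on $\Pi$ with $\omega(a)=\omega(b)=0$ and $\omega(x)=1$. Put $\pr(p,\nu)=\nu/\omega(p)$ on the wedge $\mathcal W=\{|\nu|<5\omega(p)\}$.

Let $\nu_2,\dots,\nu_n$ be the vertices of a regular simplex inscribed in the unit sphere of $N$, and let $\nu_1=0$. Fix distinct numbers $\xi_1=0,\xi_2,\dots,\xi_n$, depending only on $n$, that include both signs and have nonzero sum. With $\hat\ell$ a unit vector along $\ell$ and $l>0$ small, set
\[
p_i=x+l\xi_i\hat\ell,\qquad\omega_i=\omega(p_i),\qquad y_i=(p_i,\omega_i\nu_i).
\]
Put $\lambda_1=-1$ and $\lambda_i=1/((n-1)\omega_i)$ for $i\ge2$. In homogeneous coordinates, $\sum\lambda_i(1,y_i)$ has no $N$-component and is annihilated by $\omega$, so it equals $-\lambda_a(1,a)-\lambda_b(1,b)$ for some $\lambda_a,\lambda_b$. It is nonzero because $\sum\lambda_i\xi_i\ne0$. It is annihilated by the height over $H$, so $\lambda_a\lambda_b<0$. Exchanging names if necessary, assume $\lambda_a<0$. Then $a,b,y_1,\dots,y_n$ is a circuit. Its simplices omitting a vertex with positive coefficient form a convex edge star $S_0$ with axis $[a,y_1]$. One of them is $a*Y$, where $Y=[y_1,\dots,y_n]$.

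The blades are the images of $S_0$ under the affine maps
\begin{equation}\label{Lambda}
\Lambda(p,\nu)=\big(p,\ \eta\nu+\omega(p)\zeta\big),\qquad\zeta\in10\eta\,\mathbb Z^{n-2},\quad|\zeta|\le r,
\end{equation}
where $r>0$ is small and fixed. These maps fix $a$ and $b$ and preserve $H$. The wedges $\Lambda\mathcal W$ are disjoint, and their number $m$ is comparable to $\eta^{2-n}$.

\emph{General position.} We first perturb the $\nu_i$ by an arbitrarily small amount. By moving $\nu_1$ we can replace $\lambda$ by any nearby affine dependence of the planar points $a,b,p_1,\dots,p_n$. Let $Q_\Pi$ and $G_\Pi$ be the $\Pi$-blocks of $Q$ and $G$. A dependence supported on $p_1,p_2,p_3$ has $\tr(G_\Pi Q_\Pi)\ne0$, and one supported on $a,b,p_1,p_2$ has $\det Q_\Pi\neq0$. A generic $\lambda$ therefore has both properties. The Schur complements $Q_N$ and $G_N$ of these blocks are then nondegenerate. Next apply to the $\nu_i$ a generic linear map of $N$ near the identity, which changes neither $\lambda$ nor $Q_\Pi$. This makes $e_{n-5}(G_NQ_N)\ne0$ if $n\ge5$.

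For $\zeta=0$ and $\eta\to0$, the direction space of a face of $\Lambda S_0$ converges to the sum of its projection to $\Pi$ and a subspace of $N$. The projection is all of $\Pi$ if the face has dimension at least 2 and meets $\{a,b\}$, and it is $\ell$ if the face has positive dimension and lies in $Y$. The generic linear map makes all these limits nondegenerate. All of these conditions persist for $|\zeta|\le r$ if $r$ is small.

\emph{Residuals.} Insert a blade with $t=\eta^2\tau$. On each of its simplices the metric changes by $-\eta^2\tau\,d\beta_a\,d\beta_1$, where the $\beta$'s are barycentric coordinates. The covectors $\eta\,d\beta$ and the direction spaces of the faces extend smoothly to $\eta=0$. So the metric changes by $O(\tau)$, and for a hinge $h$ meeting $\{a,b\}$ the defect $\Theta_h^S$ is a smooth function of $(\eta,\zeta,\tau)$ that vanishes at $\tau=0$. The volume $|h|$ is $\eta^{n-4}$ times a smooth function. Since $\partial|h|/\partial s_{ij}=-\frac12|h|\ip{d\beta_i,d\beta_j}_h$, this derivative is $\eta^\mu$ times a smooth function, with $\mu=n-6$ if $n\ge5$. If $n=4$ the triangle $h$ does not collapse, and we take $\mu=0$. Hence for every edge $[i,j]$ meeting $\{a,b\}$,
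\[
E^S_{ij}=\eta^\mu\hat E_{ij}(\eta,\zeta,\tau),\qquad\hat E_{ij}\text{ smooth},\qquad\hat E_{ij}(\eta,\zeta,0)=0.
\]
The two simplices of the circuit that are not in $S$ do not contain the axis, so $\Theta^S_h=\Psi_h(t)-\Psi_h(0)$. Lemma \ref{circuit} gives
\[
\partial_\tau\hat E_{ab}(\eta,\zeta,0)=\eta^{2-\mu}q\,\lambda_a^2\lambda_b\lambda_1.
\]
In $q$ the volume factor $W$ is proportional to $\eta^{n-2}$. For $\zeta=0$, the factor $e_{n-3}$ has leading term $\tr(G_\Pi Q_\Pi)$ if $n=4$, and
\[
\eta^{2(n-5)}\det(G_\Pi Q_\Pi)\,e_{n-5}(G_NQ_N)
\]
if $n\ge5$. In both cases $\eta^{2-\mu}q$ has a nonzero limit. Thus $\partial_\tau\hat E_{ab}$ is bounded away from zero for small $\eta,\zeta,\tau$, and for each blade we can solve $E^S_{[a,b]}=c/m$ with $\tau=O(\eta^{n-2-\mu})=O(\eta^2)$. The long edges then have residual $O(\eta^\mu\tau)=O(\eta^{n-2})$. This proves (1) and (2).

\emph{Sectors.} The image of $S_0\cap\mathcal W$ under $\pr$ is the simplex $[\nu_2,\dots,\nu_n]$. Let $i\ge2$. Since $\dim N\ge2$, there are two circular cones in $N$ with tip $\nu_i$, of opening depending only on $n$, that meet each other and this simplex only in $\nu_i$. Displacing $\Lambda y_i$ within $H$ by $(z_\ell,z_N)$ changes $\pr\circ\Lambda^{-1}$ by a positive multiple, close to $1/\eta$, of
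\[
z_N-d\omega(z_\ell)\,(\zeta+\eta\nu_i).
\]
For small $r$ and $\eta$, the sectors around the axes of the two cones are therefore mapped into those cones. We use one for $[a,y_i]$ and the other for $[b,y_i]$. As $\pr$ is constant on rays from $a$ and from $b$, they have the required disjointness.

For $i=1$, note that the vectors $(\xi_i,\nu_i)$, $i\ge2$, form a basis of $\R\times N$. Because the $\xi_i$ have both signs, the cone they span contains a ball centered on $\{0\}\times N$. That ball remains in the cone when the first coordinate is multiplied by $l/\eta\ge1$. So, after the small shear in \eqref{Lambda}, the simplex $\Lambda Y$ contains a sector at $\Lambda y_1$ whose opening depends only on $n$, and which lies in the interior of $\Lambda Y$ except for its tip. We use it for $[a,y_1]$, and its reflection in the tip for $[b,y_1]$. The first cone lies in $\Lambda(a*Y)$. The second meets the blade only in the edge, because the tangent cone of $S_0$ at $y_1$ is the simplicial cone spanned by $b-y_1$ and the $y_i-y_1$. Finally, cones with different $i$ have disjoint images under $\pr\circ\Lambda^{-1}$, and all lie in $\Lambda\mathcal W$ apart from their apexes.
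\end{proof}

\section{Construction of Exact Solutions}\label{constructionsection}

A \emph{region} is a set of $n$-simplices any two of which are joined by a chain in the set, with consecutive simplices sharing a facet. This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $n\ge4$, and let $g$ be an admissible metric of any signature on a mesh $K$ of $M$. Let $U$ be a region containing every interior edge with $E_e\ne0$. Assume either that $U$ is infinite, or that $U$ is finite and has a facet $F\subset\partial M$. Then for every continuous function $\eps>0$ there are a subdivision $K'$ of $K$ and an admissible metric $g'$ on $K'$ such that:
\begin{enumerate}
\item $g'$ solves the vacuum Regge equations.
\item $|g'-g|<\eps$.
\item Every hinge of $K$ is a hinge of $K'$, with the same metric and the same angle defect.
\item $K'=K$ and $g'=g$ on every $n$-simplex outside $U$, and on every boundary facet other than $F$.
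\end{enumerate}
In particular the theorem applies, with $U$ the whole mesh, whenever $M$ is not closed.
\end{theorem}

We remove the residuals one edge at a time. Each is carried along a thin tube, which is cut into stages by hyperplanes. At every stage blades and needles move the residuals from one hyperplane to the next. A needle must be nearly normal to the hyperplane on which it lands, so we first treat edges whose line can be followed beyond an endpoint, and then reduce the general case to that one. The statement for one edge is the following.

\begin{proposition}\label{oneedge}
Let $n\geq4$ and let $g$ be admissible on $K$. Let $e$ be an interior edge of a finite region $U$, and let $F$ be a facet shared by two simplices of $U$. For every $\eps>0$ there are a subdivision $K'$ and an admissible metric $g'$ with $|g'-g|<\eps$ such that:
\begin{enumerate}
\item The hinges of $K$, its boundary facets, and its $n$-simplices outside $U$ belong to $K'$ and keep their metrics. The defects of the hinges of $K$ are unchanged.
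\item The residual of $e$ is zero, the residuals of the other interior edges of $K$ are unchanged, and every new edge not contained in $F$ has residual zero.
\end{enumerate}
\end{proposition}

\subsection{Transport Along a Tube}

\begin{definition}
A \emph{prolongation} of an edge $[a,b]$ is an $n$-simplex $R=[a,b']*D$, with $b$ in the interior of $[a,b']$, such that $[a,b]*D$ and $[b,b']*D$ are simplices of the mesh and the metric is constant on $R$.
\end{definition}

\begin{lemma}\label{tube}
Proposition \ref{oneedge} holds if $e$ has a prolongation $R$ in $U$ with $F\not\subset R$, except that $K'$ subdivides $R$ rather than its two halves.
\end{lemma}

\begin{proof}
We refer to $R$ and the other $n$-simplices as cells. Choose a chain of distinct cells of $U$ from $R$ to a cell adjacent to $F$. Identify each isometrically with a subset of one space $(V,g)$, so that consecutive cells meet along their common facet from opposite sides.

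\emph{Step 1: the path.} Write $e=[a,b]$. Let $x_0$ be the midpoint of $[b,b']$, and let $v_0=b-a$. We construct an embedded polygonal path $x_0,\dots,x_k$ along the chain, ending in the interior of $F$ and meeting the hinges only at $x_0$, such that:
\begin{itemize}
\item each $v_j=x_j-x_{j-1}$ is non-null, and $\ip{v_j,v_{j+1}}/\ip{v_j,v_j}>0$ for $0\le j<k$;
\item after $x_0$, the path meets boundaries of cells only at vertices $x_j$, where $v_j$ is normal to the facet.
\end{itemize}
The inequality says which turns are allowed. Any non-null direction can be reached from any other by finitely many allowed turns. To see this, let $\mathcal R$ be the set reachable from $v$. Since the inequality is strict, a turn from a non-null vector in the closure of $\mathcal R$ also lands in $\mathcal R$. The closure contains $\pm w$ for a non-null $w\perp v$. So $\mathcal R$ contains all non-null vectors not orthogonal to $w$, and hence all non-null vectors.

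To build the path within a cell, we first step into its interior. In $R$ we do this in a direction close to $v_0$. We then turn along very short segments, travel in a non-null direction to a point just in front of the exit facet, and turn to the normal direction. General position makes the path embedded.

Let $H_j$ be the hyperplane through $x_j$ normal to $v_j$. The segments before and after $x_j$ lie on opposite sides of it. Choose a small $(n-1)$-simplex $B_0\subset H_0$ near $x_0$ in the interior of $R$, and let $B_j\subset H_j$ be the projection of $B_{j-1}$ along $v_j$. The \emph{tube} consists of
\[
C_0=\conv(e,B_0),\qquad C_j=\conv(B_{j-1},B_j)\quad(1\le j\le k),
\]
and a cone $C_{k+1}$ over $B_k$ with a fixed apex just beyond $F$. If $B_0$ is close enough to $x_0$, the tube is embedded and meets the hinges of $K$ only in $e$.

\emph{Step 2: one stage.} The input to stage $j\ge1$ consists of a triangulation of $B_{j-1}$, a simplexwise linear map $w_{j-1}:B_{j-1}\to V$ that vanishes near $\partial B_{j-1}$, and a list of \emph{pending} edges of the triangulation, each carrying a number. Extend $w_{j-1}$ to $C_j$ so that it is constant along $v_j$, and give $C_j$ the background metric $(\id+w_{j-1})^*g$. This metric is flat, and it is constant on the prism over each simplex of $B_{j-1}$. The pending edges will be non-null for it.

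For each pending edge choose a small open ball, near its midpoint, in the interior of an $(n-1)$-simplex containing the edge. Do this so that the convex hulls of the edges with their balls meet only in common endpoints. Project the ball along $v_j$ to a set $B\subset B_j$. At stage $0$ we take $w_{-1}=0$, the only pending edge is $e$ with the number $E_e$, and $B$ is the interior of $B_0$.

Apply Lemma \ref{blade} to each pending edge and its set $B$, with $c$ equal to minus its number. Then, for each long edge $[p,y]$ of each blade $S$ with $E^S_{[p,y]}\ne0$, apply Lemma \ref{needle} with origin $y$, apex $p$, and $c=-E^S_{[p,y]}$. The cone $\mathcal C$ is chosen within the directions of the sector $\Sigma$, and $G$ is the constant metric on $p*\Sigma$ after the blades have been inserted. The base of the needle has diameter $O(\eta^{(n-2)/(n-3)})=o(\eta)$, so it fits in $\Sigma$ when $\eta$ is small. The residuals of the blades and needles now cancel the pending numbers, and they add up to zero on every other edge not contained in $H_j$. Their edges in $H_j$, with the sums of their residuals, are the new pending edges.

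For a needle with background form $G$, let $J:(V,G)\to(V,g)$ be the affine isometry that agrees with $\id+w_{j-1}$ on its base and preserves sides. Define
\[
w_j=J\circ\varphi-\id\ \text{ on the base of each needle},\qquad w_j=w_{j-1}\ \text{ on the rest of }B_j.
\]
This map is continuous, and $(\id+w_j)^*g$ is the metric induced on $B_j$ from $C_j$. To triangulate $C_j$, first complete, inside each blade, the complex formed by its hinges and the needle it contains. Then complete the complex formed by these triangulated blades, the other needles, and the triangulation of $B_{j-1}$, using the prisms as cells. This finishes stage $j$. After stage $k$, extend $w_k$ to $C_{k+1}$ by coning, with value zero at the apex, and use the metric $(\id+w_k)^*g$ there.

\emph{Step 3: the order of choices.} At stage $j$, the vector $p-y$ from the base of a needle to its apex is close to $-v_j$ if $j\ge1$, and to $a-x_0$ or $b-x_0$ if $j=0$. The error tends to zero as $B_0$ approaches $x_0$. These vectors are normal to $H_j$. Moreover, there is a finite list of open cones in $H_j$ such that every circular cone of opening $\alpha$ contains one of them. So Lemma \ref{needle} is used with only finitely many choices of $(H,a_0,\mathcal C)$, and these depend only on the path.

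Given a tolerance $\eps_j$ for the needles, stage $j$ can therefore be carried out whenever $\Lip(w_{j-1})$ is small and $B_0$ is close to $x_0$, however complicated the triangulation of $B_{j-1}$ and however large the pending numbers. Those affect only the choice of $\eta$. With a constant $C$ depending only on the path, both $\Lip(w_j)$ and the change of metric on $C_j$ are at most $C(\Lip(w_{j-1})+\eps_j)$. We choose $\eps_k\gg\dots\gg\eps_0$ in this order, then $B_0$, and then run the stages. The resulting metric on the tube is within $\eps/2$ of $g$.

\emph{Step 4: the residuals.} Keep $g$ outside the tube. Complete the complex formed by the triangulated tube, the hinges and boundary facets of $K$, and the $n$-simplices whose cell the tube does not enter. By a \emph{star} we mean a blade or the core of a needle. The hinges of a star meet those of any other star, and those of $K$, in sets of dimension at most one.

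The new metric is flat near every point that lies on none of these hinges. Away from the sets $B_j$, it is either pulled back from a constant metric by one of the maps $\id+w_{j-1}$ or $\varphi$, or it consists of two half-spaces glued along a facet of a star. Along $B_j$, a point interior to a facet of a star is of the latter kind. At the remaining points, the map used behind $B_j$ (which is $J\circ\varphi$ on a needle) agrees on $B_j$ with the map $\id+w_j$ used in front, and together they form a chart.

The same charts identify a neighborhood of a generic point of a hinge of a star with the corresponding neighborhood in the model of Section \ref{starsection}. So that hinge has defect $\Theta^S_h$ and the correct number of null rays. Near a generic point of a hinge of $K$, nothing has changed. Apply Lemma \ref{generic}, with $\Gamma$ consisting of the hinges of the stars and the parts of $K$ listed above. The result is admissible, and by \eqref{residual} the residual of each edge is its residual in $K$, if it has one, plus $\sum_SE^S$. By Step 2 this sum has the required value on every edge that is not contained in $B_k\subset F$.
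\end{proof}

\subsection{Removing the Residuals}

\begin{proof}[Proof of Proposition \ref{oneedge}]
Let $T$ be a simplex of $U$ containing $e=[a,b]$, with constant metric $G$. Choose a nondegenerate hyperplane $H$ that misses $e$ and meets the interior of $T$, and a ball $B\subset H$ whose closure lies in that interior. Insert blades by Lemma \ref{blade}, with $c=-E_e$. This cancels the residual of $e$ and creates residuals on the other edges of the blades. We will build the mesh so that each of those edges has a prolongation.

We work first in the model $S_0$, before $\eta$ is chosen. Write an edge other than $[a,b]$ as $[p,y]$ with $y\in\{y_1,\dots,y_n\}$. Extend it slightly to $[p,y']$, and form a simplex $R=[p,y']*D$, where $D$ is a very small $(n-2)$-simplex near $y$. If $[p,y]$ is not the axis, it is an edge of the convex polytope $S_0$. We then put $D$ strictly beyond a supporting hyperplane that meets $S_0$ exactly in that edge. For the axis $[a,y_1]$ we put $D$ in the interior of $Y$, so that one half of $R$ lies in $a*Y$ and the other lies beyond $H$. Each $R$ is a thin neighborhood of a triangle. Generic planes through two distinct concurrent lines meet in a single point when $n\ge4$, so we can arrange that these simplices meet one another only in common vertices.

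Let $\Omega$ be the convex hull of $a$, $b$, and a small polyhedral neighborhood of $Y$ in $\mathcal W$, and take all the simplices $R$ inside it. Complete the complex formed by the hinges of $S_0$ and the halves of the simplices $R$, first inside $S_0$ and then in $\Omega$. Transport this triangulation by the maps \eqref{Lambda}. The sets $\Lambda\Omega$ lie in $T$, and they meet each other and $\partial T$ only in $e$. Complete their union, together with $\partial T$, to a triangulation of $T$.

After the blades are inserted, the metric is constant on each $R$, except on those that belong to an axis. There it is $G'=G+O(\eta^2)$ on one half and $G$ on the other. The two forms agree on $H$. Let $J=\id+O(\eta^2)$ be the isometry from $G'$ to $G$ that fixes $H$ and preserves its sides. On the star of $y'$, replace $G$ by its pullback under the simplexwise linear map that sends $y'$ to $J(y')$ and fixes all other vertices. The metric on $R$ is now $G'$ on both halves. No curvature is created, and the metric changes by $O(\eta)$, since the hat function of $y'$ has gradient $O(1/\eta)$.

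Fix a small $\eta$. Before making the last replacement, we shift the vertices of each $D$ generically, within $H$ in the case of an axis, so that all faces of the prolongations are nondegenerate. Now apply Lemma \ref{generic}, keeping the hinges of the blades, the prolongations, and all simplices of $K$ other than $T$. We obtain an admissible metric for which $e$ has residual zero, the other edges of $K$ have their old residuals, and every new edge with nonzero residual has a prolongation.

Apply Lemma \ref{tube} to these edges one at a time. Each time, use a facet contained in $F$, and use the subdivided region $U$ with the prolongations of the untreated other edges removed. This is still a region. Indeed, the removed sets are convex and meet each other and $\partial T$ only in vertices, so any path can be diverted around them. Since there are finitely many steps, the total change of metric can be kept below $\eps$.
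\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $U$ is finite. Attach a new simplex to $M$ along $F$, with a metric of the same signature whose faces are nondegenerate, and add it to $U$. This does not change the set of interior edges. Apply Proposition \ref{oneedge} to each edge of $K$ with nonzero residual, always using a facet contained in $F$. Then remove the new simplex. The only edges with nonzero residual were contained in $F$, and these are now boundary edges.

Suppose now that $U$ is infinite. Exhaust it by finite sets of simplices $\emptyset=U_0\subset U_1\subset\cdots$ such that each facet-connected component of $U\setminus U_i$ is infinite. Assume inductively that all edges with nonzero residual lie in $U$ and are disjoint from the simplices of $U_i$. Finitely many of them meet $U_{i+1}$. Each of these can be joined, by a finite chain in $U\setminus U_i$, to a facet disjoint from $U_{i+1}$. Apply Proposition \ref{oneedge} along the subdivided chains, with total error less than $2^{-i-2}\eps$. This establishes the inductive hypothesis for $i+1$ without altering anything in $U_i$. Each simplex of $K$ is altered finitely many times, so the process converges to a locally finite mesh and an admissible metric with the stated properties.
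\end{proof}

\begin{remark}
If $M$ is closed, repeated use of Proposition \ref{oneedge} solves the equations at all edges except those inside one prescribed facet.
\end{remark}

\section{Limits of Solutions}\label{smoothsection}

\begin{theorem}\label{smooth}
Let $M$ be a connected smooth manifold of dimension $n\ge4$ that is noncompact or has nonempty boundary, and let $g$ be a continuous metric on $M$ of any signature. For every continuous function $\eps>0$ there are a smooth triangulation of $M$, with simplices of diameter less than $\eps$, and an admissible solution $g'$ of the vacuum Regge equations on it with $|g'-g|<\eps$.
\end{theorem}

\begin{proof}
Approximate $g$ by an admissible piecewise-flat metric using Lemma \ref{approx} in the appendix, and apply Theorem \ref{main}.
\end{proof}

For example, there are complete Riemannian vacuum solutions on $\R^4$ that are $(1+\eps)$-bi-Lipschitz to hyperbolic space, and so have exponential volume growth. In Lorentzian signature we obtain a failure of determinism resembling the one found by Scheffer \cite{Scheffer} for the Euler equations.

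\begin{corollary}
Let $g$ be a continuous Lorentzian metric on $\R^4$ that equals the Minkowski metric for $x^0<1$. Then the solution in Theorem \ref{smooth} can be chosen to be flat for $x^0<0$.
\end{corollary}

\begin{proof}
In the proof of Lemma \ref{approx}, start from the unit cubes and use the Euclidean auxiliary metric. For $x^0<\frac12$ the resulting edge lengths are those of points in Minkowski space, so all defects there vanish. Apply Theorem \ref{main} with $U=\{x^0\ge0\}$.
\end{proof}

Theorem \ref{main} is false for $n=3$. In that dimension the equations say that all defects vanish, and a nonzero Riemannian angle defect survives any sufficiently small uniform perturbation.

One might also suspect that thin simplices alone are responsible for the result, as they can be when a finite element space loses its approximation power. That is not what happens here. Since $K'$ subdivides $K$, the finite element spaces on $K'$ contain those on $K$. Moreover, the linearized equations on $K'$ retain all of the equations on $K$.

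\begin{proposition}
Let $K$ be a finite mesh of a domain in Euclidean space, and let $K'$ be a subdivision that contains the hinges of $K$. If a variation $\dot s'$ solves the linearized Regge equations on $K'$, then its restriction to the edges of $K$ solves them on $K$.
\end{proposition}

\begin{proof}
Put $\mathcal B_K(\dot s,\dot s')=-\sum_T\sum_{h\subset T}d\theta_{T,h}(\dot s)\,d|h|(\dot s')$. This form is symmetric, as one sees by differentiating the Schl\"afli identity. The linearized equations for $\dot s'$ say that $\mathcal B_{K'}(\dot s',\dot s)=0$ whenever $\dot s$ vanishes on the boundary. Let $\dot s$ be such a variation on $K$, regarded as a piecewise-constant tensor and hence as a variation on $K'$. It does not change the total angle at any new hinge, and it changes the total angle at a hinge of $K$ by the same amount in both meshes. Therefore $\mathcal B_K(\dot s,\dot s'|_K)=\mathcal B_{K'}(\dot s,\dot s')=0$.
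\end{proof}

By contrast, Theorem \ref{main} says that the restrictions to $K$ of solutions of the nonlinear equations include all admissible metrics.

\appendix

\section{Appendix: Admissible Approximations}

In Riemannian signature the following lemma is ordinary interpolation. In indefinite signature we must also keep the faces away from the null cone, which we do by a version of Thurston's jiggling argument \cite{Thurston}.

\begin{lemma}\label{approx}
Let $g$ be a continuous metric on a smooth manifold $M$, and let $\eps>0$ be a continuous function. There is a smooth triangulation, with simplices of diameter less than $\eps$, that carries an admissible metric within $\eps$ of $g$.
\end{lemma}

\begin{proof}
Cut each simplex of a smooth triangulation into $n+1$ cubes. Take a Whitney decomposition of this cubical complex into dyadic cubes, finer than a prescribed positive continuous function, in which touching cubes have comparable sizes. Triangulate it by coning faces from their centers. On each compact set the mesh is shape-regular and has bounded valence, with bounds independent of its fineness. Constants below may depend on the location in $M$ but not on the fineness, and $o(1)$ refers to making the mesh finer.

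Extend $M$ and $g$ slightly past the boundary. To each vertex $v$ we will assign a point $\hat v$ within $\delta$ times the local mesh size, where $\delta>0$ is a small function. Enumerate the vertices. For an edge $[v,w]$ with $v$ first, put $s_{vw}=g_{\hat v}(x,x)$, where $x=\exp_{\hat v}^{-1}\hat w$ in the auxiliary metric. By shape-regularity, the piecewise-flat metric with these lengths differs from $g$ by $O(\delta)+o(1)$. Fix $\delta$ so that the first term is less than $\eps/2$.

Choose the points $\hat v$ in order, so that every $k$-face has Gram determinant at least $c_k>0$ in absolute value after rescaling by the mesh size. Suppose this holds for a $k$-face with earlier vertices, where $k<n$. The rescaled Gram determinant of its join with $\hat v$ is, up to $o(1)$, a quadratic polynomial in $\hat v$ whose quadratic part is bounded below in terms of $c_k$. It is smaller than $c_{k+1}$ in absolute value on a fraction of the allowed ball that tends to zero with $c_{k+1}$. Only boundedly many faces contain $v$, so a good choice exists if $c_1\gg c_2\gg\dots\gg c_n$ are small enough.

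The rescaled star of each hinge now differs by $o(1)$ from a star in a flat space whose faces are uniformly nondegenerate. For a fine enough mesh it therefore has the same number of null rays, and the metric is admissible.
\end{proof}

\end{document}
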